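\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[plainpages=false]{hyperref}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bernstein Theorems for Self-Shrinking Equations]
{Bernstein Theorems for Self-Shrinking Equations beyond Upper Boundedness and Coefficient Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan and Wang proved that entire solutions of $F(D^2u)=\frac12x\cdot Du-u$ are quadratic when the elliptic operator $F$ is bounded above and $\tr DF\le G(F)$. Their class contains the $J$-operator. We replace the upper bound by an Osgood condition on $G$, which is necessary and sufficient when $G$ is nonincreasing. We then prove rigidity for a family of operators admitting no bound $\tr DF\le G(F)$: every entire smooth $k$-convex solution on $\R^n$ is quadratic when $F$ is an increasing function of $(\sigma_k/\sigma_{k-2})^{1/2}$ with sublinear power growth. No assumption is made at infinity. For these real quotients, this removes the properness hypothesis of Pan and Wang for $-\sigma_{k-2}/\sigma_k$ and the convexity hypothesis of Wang for $\log(\sigma_k/\sigma_{k-2})$.
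\end{abstract}
\maketitle

\section{Introduction}

On $\mathbb C^n$, the $J$-flow of Donaldson \cite{Don} and Chen \cite{CXX} is a parabolic equation of the form $\partial_tv=F(D^2v)$. A function $v(x,t)=-tu(x/\sqrt{-t})$ solves such an equation for $t<0$ exactly when
\begin{equation}\label{Geq}
F(D^2u)=\frac12x\cdot Du-u.
\end{equation}
The Bernstein problem asks for which operators $F$ all entire solutions of \eqref{Geq} are quadratic polynomials. Pan and Wang \cite{PW} settled it for the $J$-operator by proving a general theorem. In this paper we weaken the hypotheses of that theorem, and we prove rigidity for a family of Hessian quotients that it does not reach.

Let $F$ be a $C^1$ function on an open set $U$ in the space $\sym(n)$ of real symmetric matrices, and write $DF=(F^{ij})$ for its gradient. Theorem 1.2 of \cite{PW} states that entire $C^3$ solutions of \eqref{Geq} are quadratic if
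\begin{itemize}
\item[(i)] $DF$ is positive definite on $U$;
\item[(ii)] $F\le c$ on $U$ for some constant $c$;
\item[(iii)] $\tr DF\le G(F)$ on $U$ for some continuous $G\geq0$ on $(-\infty,c]$.
\end{itemize}
We replace (ii) and (iii) by the following \emph{Osgood condition}.
\begin{itemize}
\item[(O)] The values of $F$ lie in an interval $(\underline s,\infty)$, where $\underline s\ge-\infty$, and $\tr DF\le G(F)$ for a positive continuous function $G$ on this interval which is bounded near $+\infty$ and satisfies
\begin{equation}\label{osgood}
\int_{b+1}^\infty\left(\int_b^s\frac{d\tau}{G(\tau)}\right)^{-1}ds<\infty
\end{equation}
for one, and hence every, $b>\underline s$.
\end{itemize}

\begin{thm}\label{Gthm}
\textup{(a)} If $F$ satisfies \textup{(i)} and \textup{(O)}, then every solution $u\in C^3(\R^n)$ of \eqref{Geq} with $D^2u(\R^n)\subset U$ is a quadratic polynomial.

\textup{(b)} Let $G:\R\to(0,\infty)$ be continuous and nonincreasing, and suppose that \eqref{osgood} fails. Then in every dimension there is an operator $F$ satisfying \textup{(i)} and $\tr DF=G(F)$ for which \eqref{Geq} has a non-quadratic entire $C^3$ solution.
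\end{thm}

Conditions (ii) and (iii) imply (O): use $G+1$ on $(-\infty,c]$ and $(G(c)+1)e^{c-s}$ for $s>c$. So Theorem \ref{Gthm} contains \cite[Theorem 1.2]{PW}.

Let $\sigma_j$ be the $j$-th elementary symmetric polynomial, with $\sigma_0=1$ and with $\sigma_j=0$ if $j$ is negative or exceeds the number of variables. On a symmetric or Hermitian matrix it is evaluated at the eigenvalues. Put $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}\subset\R^n$. A function is \emph{$k$-convex} if the eigenvalues of $D^2u$ lie in $\Gamma_k$, and \emph{$k$-plurisubharmonic} if those of $\partial\bar\partial u$ do. On $\mathbb C^n=\R^{2n}$, the symbols $x$ and $D$ refer to the real coordinates.

\begin{thm}\label{Athm}
Let $1\le k\le n$, and let $f\in C^1(0,\infty)$ satisfy
\[
f'>0,\qquad \sup_{s\ge1}f'(s)<\infty,\qquad \int_1^\infty\frac{f'(s)}{s}\,ds<\infty.
\]
Then every smooth $k$-plurisubharmonic solution on $\mathbb C^n$ of
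\[
f\Big(\frac{\sigma_k}{\sigma_{k-1}}(\partial\bar\partial u)\Big)=\frac12x\cdot Du-u
\]
is a quadratic polynomial. The same holds for $k$-convex solutions on $\R^n$, with $D^2u$ in place of $\partial\bar\partial u$.
\end{thm}

The choice $f(s)=-1/s$ gives \cite[Theorem 1.3]{PW}, and with $k=n$ the theorem for the $J$-equation. Unbounded choices are now allowed, such as $\log s$ and $s^\theta$ with $0<\theta<1$.

For the next quotient $\sigma_k/\sigma_{k-2}$, no bound $\tr DF\le G(F)$ holds. Indeed, take $\lambda=(s,\dots,s,s^{-1},0,\dots,0)$ with $k-1$ entries equal to $s$. As $s\to\infty$, the quotient tends to $1/(k-1)$, while its derivative in $\lambda_k$ tends to infinity. For non-adjacent quotients, Pan and Wang obtain rigidity only for proper solutions; see \cite[Theorem 1.6]{PW} and the real statement following it. Our principal result needs no such hypothesis.

\begin{thm}\label{Qthm}
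Let $2\le k\le n$. Let $f\in C^1(0,\infty)$ satisfy $f'>0$ and
\begin{equation}\label{fgrowth}
f(s)\le C_0(1+s)^\theta\qquad\text{for some }C_0>0,\ 0<\theta<1.
\end{equation}
Then every smooth $k$-convex solution on $\R^n$ of
\begin{equation}\label{Qeq}
f\bigg(\Big(\frac{\sigma_k}{\sigma_{k-2}}(D^2u)\Big)^{1/2}\bigg)=\frac12x\cdot Du-u
\end{equation}
is a quadratic polynomial.
\end{thm}

This covers $-\sigma_{k-2}/\sigma_k$ and $\log(\sigma_k/\sigma_{k-2})$, and in particular $-1/\sigma_2$ and $\log\sigma_2$, in all dimensions. For the inverse quotients we obtain the following.

\begin{cor}\label{Icor}
Let $0\le l<k\le n$, and assume that $k-l\le2$ or $k=n$. Then every smooth $k$-convex solution on $\R^n$ of
\[
-\frac{\sigma_l}{\sigma_k}(D^2u)=\frac12x\cdot Du-u
\]
is a quadratic polynomial. In particular, this holds for all $l<k$ when $n\le3$.
\end{cor}

\begin{rem}
We do not remove properness for the complex quotients with $k-l\ge2$, nor for the real quotients with $k-l\ge3$ and $k<n$. Our results also leave open the Bernstein problem for $\log\det\partial\bar\partial u$ in complex dimension at least two.
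\end{rem}

We now describe the closest earlier work. Chau, Chen and Yuan \cite{CCY} proved rigidity for Lagrangian self-shrinkers by showing that $\phi=\frac12x\cdot Du-u$ attains its maximum, and all our rigidity proofs use this reduction. Ding and Xin \cite{DX} treated $\log\det D^2u$. Wang \cite{W2} extended their theorem to all the operators $\log(\sigma_k/\sigma_l)(D^2u)$, for strictly convex solutions. When $k-l\le2$, Theorems \ref{Athm} and \ref{Qthm} replace strict convexity by $k$-convexity. Before \cite{PW}, the real $J$-equation was treated by Huang, Ou and Wang \cite{HOW}, and the complex one by Han and Jin \cite{HJ} under a lower bound on the Hessian.

Osgood's criterion was brought into this problem by Wang \cite{W1}, who proved rigidity for $\log\Delta u$. In \cite[Remark 2.1]{W1} he extends this to $\Delta u=g(x\cdot Du-2u)$ for convex increasing $g$ with $1/g$ integrable at infinity, and gives a counterexample for linear $g$. Theorem \ref{Gthm} is a common extension of that result and of \cite[Theorem 1.2]{PW}.

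The range $k-l\le2$ also occurs in the regularity theory of $\sigma_k/\sigma_l=1$, where interior Hessian estimates for $k$-convex solutions were recently proved by Li and Wu \cite{LW1,LW2} and by Qiu and Yan \cite{QY}. We do not use these estimates. In \eqref{Qeq} the value of the quotient depends on $Du$ and has no a priori positive lower bound. Note also that the stationary analogue of Theorem \ref{Qthm} is false, by Warren's non-polynomial entire solutions of $\sigma_2=1$ \cite{War}.

To prove Theorem \ref{Qthm}, we first show that $\phi$ is bounded above and that $v(\cdot,t)$ has a locally Lipschitz limit $v_0$ as $t\uparrow0$. If $\sup\phi$ is not attained, we consider the set $\cK$ of limits of $(x,Dv)$ along sequences with $t\to0$ and $v_t\to\sup\phi$. This set satisfies a maximum principle, which we apply three times. The first application shows that $\cK$ projects onto $\R^n$. The second shows that $\cK$ is tangent to the graph of an affine map at almost every point. The third shows that such a tangency is impossible.

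Several tools in this proof are borrowed. The gradient estimate follows Trudinger \cite{Tr}, Chou--Wang \cite{CW} and Chen \cite{Ch}. The first of the three test functions is of the type introduced by Guan and Qiu \cite{GQ} and used as a barrier by Li and Wu \cite{LW1,LW2}. The idea of working at a point where a limit of solutions has a second-order expansion comes from Shankar and Yuan \cite{SY}.

{\it Organization.} Section \ref{secG} contains the proof of Theorem \ref{Gthm}. In Section \ref{secV} we deduce Theorem \ref{Athm} and prove the algebraic facts needed for $\sigma_k/\sigma_{k-2}$. Theorem \ref{Qthm} and Corollary \ref{Icor} are proved in Section \ref{secQ}.

\section{Proof of Theorem \ref{Gthm}}\label{secG}

\subsection{Reduction to the self-similar term}
Let $F$ satisfy (i), and let $u\in C^3(\R^n)$ solve \eqref{Geq}. Put
\[
\phi=\frac12x\cdot Du-u,\qquad \cL=F^{ij}(D^2u)\,\partial_{ij}-\frac12x\cdot D .
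\]
The following lemma is the argument of \cite{CCY}, in the form used in \cite{PW}.

\begin{lem}\label{reduction}
We have $\cL\phi=0$. If $\phi$ attains its supremum, then $u$ is a quadratic polynomial.
\end{lem}

\begin{proof}
The definition of $\phi$ gives $\phi_{ij}=\frac12x\cdot Du_{ij}$, and the equation gives $F^{ij}Du_{ij}=D\phi$. Hence $\cL\phi=0$. If $\phi$ has a global maximum, it is constant by the strong maximum principle. Then $x\cdot Du_{ij}=0$, so $D^2u$ is constant along rays from the origin and equals $D^2u(0)$.
\end{proof}

\subsection{Proof of part (a)}
Set
\[
G_0=\sup_{s\ge\phi(0)}G(s)<\infty,\qquad R_0=2+\sqrt{2G_0},\qquad m=\max_{\overline B_{R_0}}\phi .
\]
By Lemma \ref{reduction}, it suffices to show that $\Omega=\{\phi>m\}$ is empty. Suppose it is not. For $s>m$ define
\[
A(s)=\int_m^s\frac{d\tau}{G(\tau)},\qquad \Theta(s)=\int_s^\infty\frac{d\tau}{A(\tau)} .
\]
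By \eqref{osgood}, $\Theta$ is finite and positive. It satisfies $\Theta'=-1/A$ and $\Theta''=1/(GA^2)$. Since $A(s)=O(s-m)$ as $s\downarrow m$, we have $\Theta(s)\to\infty$ as $s\downarrow m$.

The function $W=|x|+\Theta(\phi)$ therefore has compact sublevel sets in $\Omega$, and it attains its minimum at some $y\in\Omega$. Necessarily $|y|>R_0$. With $\nu=y/|y|$, the condition $DW(y)=0$ reads $D\phi=A(\phi)\nu$. Using $\cL\phi=0$ and $0<F^{ij}\nu_i\nu_j\le\tr DF\le G(\phi)$, we find at $y$
\[
0\le\cL W=\frac{\tr DF-F^{ij}\nu_i\nu_j}{|y|}-\frac{|y|}2+\frac{F^{ij}\nu_i\nu_j}{G(\phi)}
\le\frac{G_0}{|y|}-\frac{|y|}2+1 .
\]
The right side is negative because $|y|(|y|-2)>2G_0$. This contradiction proves (a).

\subsection{Proof of part (b)}
Now let $A(s)=\int_0^sd\tau/G(\tau)$. This is a $C^1$ diffeomorphism of $\R$ onto an open interval $I$. On $\{B\in\sym(n):\frac1n\tr B\in I\}$ define
\[
F(B)=A^{-1}\Big(\frac1n\tr B\Big).
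\]
Then $DF=\frac1nG(F)I_n$, so (i) holds and $\tr DF=G(F)$.

For a function of one variable $x=x^1$, equation \eqref{Geq} becomes $u''=nA(\phi)$, where $\phi=\frac12xu'-u$. Let $u$ be the maximal solution with $u(0)=0$ and $u'(0)=-2$. It is of class $C^3$, and
\[
\phi(0)=0,\qquad\phi'(0)=1,\qquad \phi''=\frac n2\,x\,\big(A(\phi)\big)'=\frac{nx}{2G(\phi)}\,\phi' .
\]
Thus $\phi'>0$, and integration from $0$ to $x$ gives
\[
0<\phi'\le1+\frac n2|x|\,|A(\phi)| .
\]
The integral of $1/(1+|A|)$ diverges at $+\infty$ because \eqref{osgood} fails. It diverges at $-\infty$ because $|A(s)|\le|s|/G(0)$ for $s<0$. Hence $\phi$, and with it $u''$, is bounded on bounded intervals, so $u$ is entire. Since $u'''(0)=n/G(0)\neq0$, it is not quadratic. \qed

\section{Verification for Hessian quotient operators}\label{secV}

We use the following standard facts. If $\lambda\in\Gamma_k$, then $\sigma_0,\dots,\sigma_{k-1}$ are positive on the vector obtained by deleting one entry of $\lambda$. Next, $\sum_i\partial\sigma_j/\partial\lambda_i=(n-j+1)\sigma_{j-1}$. Finally, Newton's inequalities imply that, for $n\geq 2$ and every real vector with at most $n$ entries,
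\begin{equation}\label{newton}
\sigma_{j-1}\sigma_{j+1}\le\Big(1-\frac1n\Big)\sigma_j^2,\qquad 0\le j\le n-1 .
\end{equation}

\subsection{Adjacent quotients: proof of Theorem \ref{Athm}}
The quotient $q=\sigma_k/\sigma_{k-1}$ is elliptic on $\Gamma_k$, and
\[
\sum_i\frac{\partial q}{\partial\lambda_i}=(n-k+1)-(n-k+2)\frac{\sigma_k\sigma_{k-2}}{\sigma_{k-1}^2}\le n .
\]
So in the real case $F=f(q)$ satisfies (i) and $\tr DF\le nf'(q)$. In the complex case, the linear map $D^2u\mapsto\partial\bar\partial u$ sends nonzero positive semidefinite matrices to nonzero positive semidefinite matrices, and sends $I_{2n}$ to $\frac12I_n$. Hence the induced operator on $\sym(2n)$ has the same two properties.

Let $\underline s=f(0+)$. If $f$ is unbounded above, take $G=nf'\circ f^{-1}$. This function is bounded near $+\infty$, and
\[
\int_{f(1)}^s\frac{d\tau}{G(\tau)}=\frac{f^{-1}(s)-1}{n}.
\]
After the substitution $s=f(r)$, condition \eqref{osgood} becomes $\int^\infty f'(r)(r-1)^{-1}dr<\infty$, which holds. If $f$ is bounded above, take any positive continuous $G$ on $(\underline s,\infty)$ which dominates $nf'\circ f^{-1}$ on the range of $f$ and equals $e^{-s}$ for large $s$. Such a $G$ exists because $f'$ is bounded on $[1,\infty)$. In both cases (O) holds, and Theorem \ref{Gthm}(a) applies. \qed

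\subsection{The quotient $\sigma_k/\sigma_{k-2}$}
For $2\le k\le n$ and $\lambda\in\Gamma_k$, set
\[
S=\Big(\frac{\sigma_k}{\sigma_{k-2}}\Big)^{1/2},\qquad
\Lambda=\frac{\sigma_{k-1}}{\sigma_{k-2}},\qquad
T=\sum_i\frac{\partial S}{\partial\lambda_i},\qquad
w_i=\frac1T\frac{\partial S}{\partial\lambda_i},\qquad
\kappa=\frac1{4n^2}.
\]
We call an index $i$ \emph{of type I} if $w_i\ge\kappa$, and \emph{of type II} otherwise. The next lemma is our substitute for (iii). Inequalities of the same kind appear in \cite{DZ,LW2}.

\begin{lem}\label{alg}
On $\Gamma_k$ we have $\partial S/\partial\lambda_i>0$ for all $i$, and the following hold.
\begin{itemize}
\item[(a)] $S\le\Lambda\le\sigma_1$, $\ |\lambda|\le\sigma_1$, and $2ST\le n\Lambda$.
\item[(b)] If $i$ is of type II, then $\lambda_i\ge\Lambda/2$ and $w_i\lambda_i^2\ge\kappa S^2$.
\item[(c)] If $\lambda_1$ is the largest entry, then $\lambda_1\ge\Lambda/n$ and $w_1\lambda_1^2\ge\kappa S^2/n^2$.
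\item[(d)] If $|\xi|=1$ and $\sum\lambda_i\xi_i^2\le0$, then $\sum w_i\xi_i^2\ge\kappa/(2n+1)$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{newton}, the ratios $\sigma_j/\sigma_{j-1}$ decrease for $1\le j\le k$, which gives $S\le\Lambda\le\sigma_1$. Moreover $|\lambda|^2=\sigma_1^2-2\sigma_2$, and
\[
2ST=(n-k+1)\Lambda-(n-k+3)S^2\frac{\sigma_{k-3}}{\sigma_{k-2}}\le n\Lambda .
\]
This proves (a).

Fix $i$, let $\tau_j$ be $\sigma_j$ of the entries other than $\lambda_i$, and put
\[
a=\frac{\tau_{k-3}}{\tau_{k-2}}\ge0,\qquad b=\frac{\tau_{k-1}}{\tau_{k-2}}>0,\qquad d=\frac{\tau_k}{\tau_{k-1}} .
\]
By \eqref{newton}, $ab\le1$ and $d\le(1-\frac1n)b$. From $\sigma_j=\tau_j+\lambda_i\tau_{j-1}$ we get $1+a\lambda_i>0$, $\lambda_i+d>0$, and
\[
S^2=\frac{b(\lambda_i+d)}{1+a\lambda_i},\qquad
\Lambda=\frac{\lambda_i+b}{1+a\lambda_i},\qquad
\frac{\partial S^2}{\partial\lambda_i}=\frac{b(1-ad)}{(1+a\lambda_i)^2}\ge\frac{b}{n(1+a\lambda_i)^2}>0 .
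\]
Dividing by $2ST\le n\Lambda$, we obtain
\[
w_i\ge\frac{b}{n^2(1+a\lambda_i)(\lambda_i+b)} .
\]
If $\lambda_i\le b$, this gives $w_i\ge\kappa$. So an index of type II has $\lambda_i>b$. Then $\Lambda\le2\lambda_i$ and
\[
\frac{w_i\lambda_i^2}{S^2}\ge\frac{\lambda_i^2}{n^2(\lambda_i+b)(\lambda_i+d)}\ge\kappa ,
\]
which proves (b). Since $\lambda_1\ge\sigma_1/n\ge\Lambda/n\ge S/n$, part (c) follows for either type of the index $1$.

If $\lambda_i<0$, then $|\lambda_i|<d\le(1-\frac1n)b$, and so $\Lambda\ge\lambda_i+b\ge b/n\ge|\lambda_i|/n$. Hence $\lambda_i\ge-n\Lambda$ for every $i$. Let $\xi$ be as in (d), and let $g$ be the sum of $\xi_i^2$ over the indices of type I. By (b), $\frac12\Lambda(1-g)-n\Lambda g\le0$. Thus $g\ge1/(2n+1)$, and (d) follows.
\end{proof}

\section{Proof of Theorem \ref{Qthm}}\label{secQ}

Let $u$ be as in Theorem \ref{Qthm}, and let $F=f(S)$. Positive constants $c$ and $C$ may depend on $n$, $f$ and $u$. For $t<0$ put $v(x,t)=-tu(x/\sqrt{-t})$. Then
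\[
v_t=\phi\big(x/\sqrt{-t}\,\big)=F(D^2v).
\]
We evaluate $S$, $\Lambda$, $T$, $w_i$ and $F^{ij}$ at $D^2v$, and write
\[
\cP=F^{ij}\partial_{ij}-\partial_t,\qquad \cF=\tr DF=f'(S)\,T .
\]
In an orthonormal eigenbasis $e_1,\dots,e_n$ of $D^2v$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, we have $F^{ij}=\cF w_i\delta_{ij}$. Differentiating the equation and using the homogeneity of $S$, we get
\begin{equation}\label{Pv}
\cP v_t=0,\qquad \cP(Dv)=0,\qquad \cP v=f'(S)S-v_t .
\end{equation}
Consequently, for every polynomial $Q(x)$ of degree at most two,
\begin{equation}\label{Pgrad}
\frac12\cP|Dv-DQ|^2=\cF\sum_iw_i\,\big|\lambda_ie_i-(D^2Q)e_i\big|^2 .
\end{equation}

\subsection{Integral bounds}

\begin{lem}\label{L1}
For each $R>0$, the integrals $\int_{B_R}\big(|v|+|D^2v|\big)(x,t)\,dx$ are bounded for $-1\le t<0$.
\end{lem}

\begin{proof}
Let $\bar u(r)$ and $\Phi(r)=\frac12r\bar u'-\bar u$ be the means of $u$ and $\phi$ over $\partial B_r$. Since $S(D^2u)\le\Delta u$, condition \eqref{fgrowth} and Jensen's inequality give $\Phi\le C_0(1+\Delta\bar u)^\theta$. Also
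\[
\Delta\bar u=\frac{2\Phi'}r+\frac{2n(\Phi+\bar u)}{r^2},\qquad \Big(\frac{\bar u}{r^2}\Big)'=\frac{2\Phi}{r^3}.
\]
Suppose that $r\ge1$ and $\Phi(r)=\max_{[1,r]}\Phi\ge0$. The second identity gives $\bar u(r)/r^2\le\bar u(1)+\Phi(r)$, so at $r$
\[
(\Phi/C_0)^{1/\theta}\le1+\frac{2\Phi'}r+4n\Phi+2n\bar u(1).
\]
Hence there is $\Phi_0>\max\{\Phi(1),0\}$ such that $\Phi'\ge c\,\Phi^{1/\theta}$ at every such $r$ with $\Phi(r)\ge\Phi_0$. If $\Phi$ reached $\Phi_0$ on $[1,\infty)$, it would increase from the first such radius on and satisfy this differential inequality. It would then blow up at a finite radius. Therefore $\Phi<\Phi_0$ on $[1,\infty)$.

It follows that $\bar u\le Cr^2$ and $\bar u'\le Cr$ for $r\ge1$. The second bound also holds for $r\le1$ by smoothness. By Lemma \ref{alg}(a),
\begin{equation}\label{hessL1}
\int_{B_r}|D^2u|\le\int_{B_r}\Delta u=|\partial B_r|\,\bar u'(r)\le Cr^n\qquad(r>0).
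\end{equation}
Let $m(r)$ be the mean of $|D^2u|$ over $\partial B_r$. Applying \eqref{hessL1} on dyadic annuli gives $\int_0^rm\le Cr$. By Taylor's formula along rays, the mean of $|u|$ over $\partial B_r$ is at most $C(1+r^2)$. The lemma follows from this and \eqref{hessL1} by scaling.
\end{proof}

\subsection{Pointwise bounds}

\begin{prop}\label{apriori}
We have $M:=\sup\phi<\infty$, and there is $L>0$ such that
\[
|v|\le L\big(|x|^2-t\big),\qquad |Dv|\le L\big(|x|+\sqrt{-t}\,\big)\qquad\text{on }\R^n\times(-\infty,0).
\]
\end{prop}

\begin{proof}
Fix $t_0\in(-1,0)$. No constant below depends on $t_0$. For $0<r\le3$ let
\[
N(r)=\max|Dv|,\qquad H(r)=1+\max|v|+\max(v_t)_+,
\]
where the maxima are taken over $\overline B_r\times[-1,t_0]$.

\smallskip
\emph{Step 1. The gradient.} We claim that
\begin{equation}\label{gradest}
N(r)\le\frac Cd\,H(r+d)\qquad\text{if }0<d\le1,\ r+d\le3 .
\end{equation}
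Write $H=H(r+d)$ and fix $x_0\in\overline B_r$. On $\overline B_d(x_0)\times[-1,t_0]$ put
\[
g=v-H(t+1),\qquad \eta=1-\frac{|x-x_0|^2}{d^2},\qquad \chi(g)=-\frac13\log(2H-g).
\]
Then $\cP g\ge0$ by \eqref{Pv}, and $H\le2H-g\le4H$. In particular $\chi'\ge1/(12H)$. Also $\chi''=3(\chi')^2$.

Consider a maximum point of $\eta|Dv|e^{\chi(g)}$. Since $e^{\chi(g)}$ varies by a factor less than $2$, it suffices to show that $\eta|Dv|\le CH/d$ at this point. This is clear if $t=-1$ there. So assume that $t>-1$ and $\eta|Dv|>24H/d$, and rotate the coordinates so that $v_1=|Dv|$ at the point. The function $\log v_1+\log\eta+\chi(g)$ has a local maximum there, so
\[
\frac{v_{1i}}{v_1}=-\frac{\eta_i}\eta-\chi'v_i .
\]
As $|D\eta|\le2/d$, this gives $v_{11}<0$. Hence $F^{11}\ge c\,\cF$ by Lemma \ref{alg}(d). At the same point,
\begin{align*}
0&\ge\cP\big(\log v_1+\log\eta+\chi(g)\big)\\
&\ge-\frac{F^{ij}v_{1i}v_{1j}}{v_1^2}-\frac{2\cF}{d^2\eta}-\frac{F^{ij}\eta_i\eta_j}{\eta^2}+3(\chi')^2F^{11}v_1^2
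\ \ge\ (\chi')^2F^{11}v_1^2-\frac{14\,\cF}{d^2\eta^2}.
\end{align*}
Thus $\eta v_1\le CH/d$, which proves \eqref{gradest}.

\smallskip
\emph{Step 2. The time derivative.} Let $2\le r<r+2d\le3$, and now write $H=H(r+2d)$ and $N=N(r+d)$. Then $0<N\le CH/d$. Put
\[
s_1=\frac{2nN}{\sqrt\kappa\,d},\qquad \mu=\max\Big\{\max_{\overline B_3}\phi,\ C_0(1+s_1)^\theta\Big\}\le C\Big(\frac H{d^2}\Big)^\theta .
\]
Where $v_t>\mu$, condition \eqref{fgrowth} gives $S>s_1$. There \eqref{Pgrad} and Lemma \ref{alg}(c) give $\cP|Dv|^2\ge8N^2\cF/d^2$. So for $x_0\in\overline B_r$ the function
\[
v_t-\mu-H\bigg(\frac{|x-x_0|^2}{d^2}+\frac{N^2-|Dv|^2}{4N^2}\bigg)
\]
is a subsolution of $\cP$ on the part of $B_d(x_0)\times(-1,t_0]$ where it is positive. It is nonpositive on the parabolic boundary, hence everywhere. At $x=x_0$ we obtain
\begin{equation}\label{timeest}
v_t\le\frac H4+C\Big(\frac H{d^2}\Big)^\theta\qquad\text{on }\overline B_r\times[-1,t_0].
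\end{equation}

\smallskip
\emph{Step 3. Iteration.} Averaging over balls of radius $\delta\le d$ and using Lemma \ref{L1}, we get $|v|\le\delta N+C\delta^{-n}$ on $\overline B_r\times[-1,t_0]$. Choose $\delta=cd^2$ so that $\delta N\le H/8$. Together with \eqref{timeest} and Young's inequality, this gives
\[
H(r)\le\frac12H(r+2d)+Cd^{-\gamma},\qquad \gamma=\max\Big\{2n,\frac{2\theta}{1-\theta}\Big\}.
\]
Take $\rho\in(0,1)$ with $2\rho^\gamma>1$, and iterate along the radii $3-\rho^j$, $j\geq0$. We find
\[
H(2)\le2^{-j}H(3)+C\sum_{i\ge0}(2\rho^\gamma)^{-i}\qquad\text{for all }j .
\]
Since $H(3)$ is finite, $H(2)\le C$. Then $N(1)\le C$ by \eqref{gradest}. Letting $t_0\uparrow0$, we bound $|v|$, $|Dv|$ and $(v_t)_+$ on $\overline B_1\times[-1,0)$. The proposition follows by self-similarity.
\end{proof}

The function $v-Mt$ is nonincreasing in $t$. By Proposition \ref{apriori}, $v(\cdot,t)$ therefore converges locally uniformly, as $t\uparrow0$, to a locally Lipschitz subharmonic function $v_0$ with $|v_0|\le L|x|^2$. By Lemma \ref{L1}, $Dv_0\in BV_{\mathrm{loc}}$.

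\subsection{A maximum principle at the final time}
By Lemma \ref{reduction}, it remains to show that $\phi$ attains the value $M$. \emph{We assume that it does not}, and derive a contradiction. Put
\[
h=M-v_t>0,\qquad s_0=S(D^2u(0))>0 .
\]
Then $\cP h=0$, and $S\ge s_0$ wherever $h\le M-\phi(0)$.

Let $\cK\subset\R^n\times\R^n$ be the set of all limits
\[
(x,p)=\lim_{j\to\infty}\big(x_j,Dv(x_j,t_j)\big)\qquad\text{with }t_j\to0,\quad h(x_j,t_j)\to0 .
\]
This set is closed, and $|p|\le L|x|$ on it. So its projection $K$ to the first factor is closed too. It is nonempty: if $\phi(y_j)\to M$, then $|y_j|\to\infty$, and we may take a subsequence of $x_j=y_j/|y_j|$, $t_j=-|y_j|^{-2}$.

\begin{lem}\label{MP}
Let $\Psi(x,z,p)$ be a smooth function on $\R^n\times\R\times\R^n$, let $\psi=\Psi(x,v,Dv)$, and let $O$ be an open ball meeting $K$. Assume that
\begin{itemize}
\item[(1)] every maximum point of $\Psi(x,v_0(x),p)$ on $\cK\cap(\overline O\times\R^n)$ has $x\in O$;
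\item[(2)] $\cP\psi\ge-C(1+\cF)$ where $x\in O$ and $h\le1$.
\end{itemize}
Then there is a sequence $(x_j,t_j)$ along which $(x,Dv)$ converges to one of these maximum points, and
\[
h\to0,\qquad S\ge s_0,\qquad \Lambda\to\infty,\qquad \cP\psi\to-\infty .
\]
Moreover, in eigenbases of $D^2v(x_j,t_j)$, the type of each index is independent of $j$, and
\begin{equation}\label{types}
\psi_i\to0\quad\text{for $i$ of type I},\qquad
\lambda_i\to\infty\ \text{ and }\ \frac{\psi_i}{\lambda_i}\to0\quad\text{for $i$ of type II}.
\end{equation}
\end{lem}

\begin{proof}
Subtract a constant from $\Psi$ so that the maximum in (1) is $0$. Fix an integer $j\geq1$, and let $W_0$ be an upper bound for $W=e^{j\psi}$ on $\overline O\times[-1,0)$. For $0<\varepsilon<1$ put
\[
\varepsilon'=\min\Big\{\varepsilon,\ \min_{\overline O}h(\cdot,-\varepsilon)\Big\}>0,\qquad
E=W-\frac{W_0+2j^2}{\varepsilon'}\,h-2j^2t .
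\]
Along a sequence that realizes a maximum point as an element of $\cK$, we have $E\to1$. So $E(x',t')>1-\varepsilon$ for some $(x',t')\in O\times(-\varepsilon,0)$. Let $(x_\varepsilon,t_\varepsilon)$ maximize $E$ on $\overline O\times[-\varepsilon,t']$. At this point $E>1-\varepsilon>0$, so
\[
h<\varepsilon',\qquad W>1-(1+2j^2)\varepsilon .
\]
The first inequality forces $t_\varepsilon>-\varepsilon$. The two together show that, as $\varepsilon\to0$, every limit point of $(x_\varepsilon,Dv(x_\varepsilon,t_\varepsilon))$ lies in $\cK$ and is a maximum point as in (1). Hence, for small $\varepsilon$, we have $x_\varepsilon\in O$ and $W(x_\varepsilon,t_\varepsilon)\le2$. At $(x_\varepsilon,t_\varepsilon)$ we then have
\[
0\ge\cP E=jW\Big(\cP\psi+j\cF\sum_iw_i\psi_i^2\Big)+2j^2,
\]
and so
\begin{equation}\label{OY}
\cP\psi+j\cF\sum_iw_i\psi_i^2\le-j .
\end{equation}

For each $j$, choose $\varepsilon\le1/j$ so small that \eqref{OY} holds and $(x_\varepsilon,Dv(x_\varepsilon,t_\varepsilon))$ is within $1/j$ of the compact set of maximum points. This defines $(x_j,t_j)$. Along this sequence $h\to0$, so $S\ge s_0$ for large $j$. By \eqref{OY} and (2),
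\[
\cP\psi\to-\infty,\qquad \cF\to\infty,\qquad \sum_iw_i\psi_i^2\to0 .
\]
If $\Lambda$ were bounded along a subsequence, Lemma \ref{alg}(a) would bound $T$ and keep $S$ in a compact subset of $(0,\infty)$. Then $\cF=f'(S)T$ would be bounded. Hence $\Lambda\to\infty$. Pass to a subsequence along which $(x,Dv)$ converges and the types are constant. Now \eqref{types} follows from the definition of type I and from Lemma \ref{alg}(b).
\end{proof}

\subsection{The shape of $\cK$}

\begin{lem}\label{full}
$K=\R^n$.
\end{lem}

\begin{proof}
Suppose that $r=\dist(y,K)>0$ for some $y$. Let $O=B_{2r}(y)$ and $X=x-y$. Fix $\beta>0$ with $\beta|p|\le r/4$ on $\cK\cap(\overline O\times\R^n)$, and take
\[
\Psi=X\cdot p-z+\frac\beta2|p|^2-\frac\alpha2|X|^2 .
\]
Since $K$ contains a point with $|X|=r$, hypothesis (1) of Lemma \ref{MP} holds for all large $\alpha$. By \eqref{Pv} and \eqref{Pgrad},
\[
\psi_i=(X_i+\beta v_i)\lambda_i-\alpha X_i,\qquad
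\cP\psi=f'(S)S+v_t+\cF\Big(\beta\sum_iw_i\lambda_i^2-\alpha\Big).
\]
So (2) holds as well. Along the sequence given by the lemma, $\cP\psi\to-\infty$ and $v_t\to M$. Hence $\beta\sum w_i\lambda_i^2\le\alpha$ for large $j$.

For $i$ of type I this gives $\lambda_i^2\le\alpha/(\kappa\beta)$, and \eqref{types} yields
\[
|X_i|\le\frac{3r}{\sqrt{\kappa\alpha\beta}}+o(1).
\]
For $i$ of type II, \eqref{types} yields $X_i=-\beta v_i+o(1)$. Since $x_j$ converges to a point of $K$,
\[
r\le\lim_{j\to\infty}|x_j-y|\le\frac r4+\frac{3r\sqrt n}{\sqrt{\kappa\alpha\beta}} .
\]
This is false if $\alpha$ was chosen large enough.
\end{proof}

\begin{lem}\label{slope}
Let $\alpha\ge\alpha_0:=1+4(L+L^2)$. For all $(x,p)\in\cK$ and $\xi\in\R^n$,
\[
|p-\xi|^2\le\frac{8\alpha}\kappa\,\sup_{x'\in\R^n}\Big[v_0(x')-v_0(x)-\xi\cdot(x'-x)-\frac\alpha2|x'-x|^2\Big].
\]
\end{lem}

\begin{proof}
Fix $y\in\R^n$, and put
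\[
\beta=\frac\kappa{4\alpha},\qquad q=p-\alpha(x-y),\qquad \Psi=z-\frac\alpha2|x-y|^2+\frac\beta2|q|^2 .
\]
On $\cK$ we have $\Psi(x,v_0(x),p)\le(L+L^2)|x|^2-\frac\alpha4|x-y|^2$, which tends to $-\infty$ as $|x|\to\infty$. So hypothesis (1) of Lemma \ref{MP} holds for a large ball, and the maximum there is the maximum over all of $\cK$. With $q$ evaluated at $p=Dv$,
\[
\psi_i=q_i\big(1+\beta(\lambda_i-\alpha)\big),\qquad
\cP\psi=f'(S)S-v_t+\cF\Big(\beta\sum_iw_i(\lambda_i-\alpha)^2-\alpha\Big).
\]
Thus (2) holds, and $\beta\sum w_i(\lambda_i-\alpha)^2\le\alpha$ far along the resulting sequence.

For $i$ of type I we get $\beta^2(\lambda_i-\alpha)^2\le\alpha\beta/\kappa=\frac14$, so $q_i\to0$ by \eqref{types}. For $i$ of type II we have $\psi_i/\lambda_i=q_i(\beta+o(1))$, and again $q_i\to0$. Hence the maximum over $\cK$ is attained at a point where $q=0$. It follows that
\[
v_0(x)-\frac\alpha2|x-y|^2+\frac\beta2|p-\alpha(x-y)|^2\le\sup_{x'}\Big[v_0(x')-\frac\alpha2|x'-y|^2\Big]
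\]
for all $(x,p)\in\cK$ and all $y$. The choice $y=x-\xi/\alpha$ gives the lemma.
\end{proof}

\begin{lem}\label{flat}
For almost every $x_0\in\R^n$ there is a polynomial $Q$ of degree at most two with the following property. For each $\varepsilon>0$, all $(x,p)\in\cK$ with $x$ close enough to $x_0$ satisfy
\[
|p-DQ(x)|\le\varepsilon|x-x_0| .
\]
\end{lem}

\begin{proof}
A function of locally bounded variation is differentiable in the $L^1$ sense almost everywhere \cite[Section 6.1]{EG}. Thus, for almost every $x_0$, the function $v_0$ is differentiable at $x_0$ and there is a matrix $A$ with
\[
\int_{B_\rho(x_0)}\big|Dv_0(x)-Dv_0(x_0)-A(x-x_0)\big|\,dx=o(\rho^{n+1})\qquad(\rho\to0).
\]
Call such points \emph{regular}. At a regular point put
\[
Q(x)=v_0(x_0)+Dv_0(x_0)\cdot(x-x_0)+\tfrac12A(x-x_0)\cdot(x-x_0),
\]
and write $\zeta=v_0-Q$ and $r=|x-x_0|$. Constants may now depend on $x_0$. Integration along rays from $x_0$ gives
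\begin{equation}\label{L1flat}
\int_{B_\rho(x_0)}|\zeta|=o(\rho^{n+2}).
\end{equation}
Since $\Delta\zeta\ge-\tr A$, the mean value inequality on $B_r(x)$ and \eqref{L1flat} give $\zeta\le Cr^2$ near $x_0$. As $v_0$ has at most quadratic growth, there is $C_1>0$ with
\begin{equation}\label{upper}
\zeta\le C_1r^2\qquad\text{on }\R^n .
\end{equation}
Fix $\alpha\ge\max\{\alpha_0,\,2\|A\|,\,16C_1\}$. Lemma \ref{slope} with $\xi=DQ(x)$ gives
\begin{equation}\label{slope2}
|p-DQ(x)|^2\le C\sup_{x'}\Big[\zeta(x')-\zeta(x)-\frac\alpha4|x'-x|^2\Big]\qquad\text{for }(x,p)\in\cK .
\end{equation}
By \eqref{upper}, the expression in brackets is at most
\begin{equation}\label{bracket}
\omega(x)-\frac\alpha8|x'-x|^2,\qquad\text{where }\ \omega=2C_1r^2-\zeta\ge C_1r^2 .
\end{equation}

Since $\omega(x_0)=0$, the only possible point of $\cK$ above $x_0$ is $(x_0,Dv_0(x_0))$. By Lemma \ref{full}, this point does belong to $\cK$. The same is true at every regular point, so
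\[
(x,Dv_0(x))\in\cK\qquad\text{for almost every }x .
\]
We may therefore put $p=Dv_0(x)$ in \eqref{slope2}. This gives $|D\zeta|^2\le C\omega$, and hence $|D\omega|^2\le C\omega$, almost everywhere. So $\sqrt\omega$ is Lipschitz. As it vanishes at $x_0$, we conclude that $\omega\le Cr^2$ and $|D\zeta|\le Cr$.

The functions $\rho^{-2}\zeta(x_0+\rho\,\cdot)$ are thus locally Lipschitz uniformly in $\rho$. By \eqref{L1flat} they tend to $0$ in $L^1_{\mathrm{loc}}$ as $\rho\to0$, hence locally uniformly. That is, $\zeta=o(r^2)$. Finally, \eqref{bracket} and $\omega\le Cr^2$ show that the supremum in \eqref{slope2} may be restricted to $|x'-x|\le Cr$. It is therefore $o(r^2)$, and the lemma follows.
\end{proof}

\subsection{Constancy of $\phi$ and quadraticity of $u$}
Take $x_0$ and $Q$ as in Lemma \ref{flat}, and let
\[
\Psi=\frac12|p-DQ(x)|^2-\frac\delta2|x-x_0|^2,\qquad \delta=\frac{\kappa s_0^2}{8n^2}.
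\]
Let $O$ be a small ball centered at $x_0$. By Lemmas \ref{full} and \ref{flat}, the only maximum point of $\Psi$ on $\cK\cap(\overline O\times\R^n)$ is $(x_0,DQ(x_0))$. By \eqref{Pgrad},
\[
\cP\psi=\cF\Big(\sum_iw_i\big|\lambda_ie_i-(D^2Q)e_i\big|^2-\delta\Big).
\]
So Lemma \ref{MP} applies, and gives a sequence with $S\ge s_0$, $\Lambda\to\infty$ and $\cP\psi\to-\infty$. By Lemma \ref{alg}(c), $\lambda_1\to\infty$ along it, and for large $j$
\[
w_1\big|\lambda_1e_1-(D^2Q)e_1\big|^2\ge\frac14w_1\lambda_1^2\ge\frac{\kappa s_0^2}{4n^2}=2\delta .
\]
Then $\cP\psi>0$, a contradiction. Hence $\phi$ attains its supremum, and $u$ is quadratic by Lemma \ref{reduction}. This proves Theorem \ref{Qthm}. \qed

\subsection{Proof of Corollary \ref{Icor}}
For $k-l=1$, use Theorem \ref{Athm} with $f(s)=-1/s$. For $k-l=2$, use Theorem \ref{Qthm} with $f(s)=-1/s^2$.

For $k=n$, the penalization argument of \cite[Section 4]{PW} applies once an affine function is subtracted. The solution is strictly convex, so $V=u-u(0)-Du(0)\cdot x$ is nonnegative, tends to $+\infty$, and satisfies $x\cdot DV\ge V$. The operator is homogeneous of degree $l-n$, and hence
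\[
\cL V\le-(n-l)\phi-\frac12V .
\]
Since $\phi<0$, the function $\phi-\varepsilon V$ has a maximum point $y_\varepsilon$ for each $\varepsilon>0$. There $\phi\ge\phi(0)$ and $\cL V\ge0$, so $V(y_\varepsilon)\le-2(n-l)\phi(0)$. The points $y_\varepsilon$ are therefore bounded, and any limit point as $\varepsilon\to0$ maximizes $\phi$. Lemma \ref{reduction} completes the proof. \qed

\end{document}
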